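\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A simple counterexample for partition regularity\\ with congruence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An integer matrix $A$ is image partition regular if every finite colouring of the natural numbers admits a monochromatic vector $Ax$ with $x$ integral. Barber and Leader showed that an infinite matrix can lose this property when its variables are required to be multiples of prescribed numbers, and in this way answered three questions of Hindman, Leader and Strauss. Their proof depends on a partition theorem of Barber, Hindman and Leader.

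In this note we give a proof that needs no partition theorem. Our matrix is partition regular because each of its rows sums to $1$, and our colouring is the parity of the $2$-adic valuation.
\end{abstract}

\section{Introduction}

Let $A$ be a finite or infinite integer matrix, each row of which has finite support. We say that $A$ is \emph{image partition regular} if for every finite colouring of $\N=\{1,2,\ldots\}$ some integer vector $x$ makes $Ax$ \emph{monochromatic}, meaning that one colour class contains all the entries of $Ax$. The easiest examples are matrices whose rows all sum to $1$, such as
\[
 \begin{pmatrix}
  1 & 0 \\
  0 & 1 \\
  3 & -2
 \end{pmatrix},
\]
since these send an all-ones vector to an all-ones vector.

Finite partition regular matrices were characterised by Rado \cite{Rado} and by Hindman and Leader \cite{hl}, but no characterisation is known for infinite ones. We are concerned with three questions about infinite matrices raised by Hindman, Leader and Strauss \cite{problem-survey}. We follow the formulation of Barber and Leader \cite{bl}.

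\begin{question}[{\cite[Q8]{problem-survey}}]\label{q1}
Suppose that $A$ is image partition regular and that a positive integer $d_i$ is given for each variable $x_i$. Does every finite colouring of $\N$ admit a monochromatic $Ax$ in which $d_i$ divides $x_i$ for all $i$?
\end{question}

[As is explained in \cite{bl}, the original question concerns only systems in which the variables can be given the same colour as the image. All of our examples are of this kind, because every variable is itself an entry of the image.]

A matrix $B$ is \emph{kernel partition regular} if $Bx=0$ has a monochromatic solution in every finite colouring of $\N$. To pass from images to kernels, choose a basis $\{r_i : i\in I\}$ for the rational row space of $A$ from among its rows. Each other row has an expansion $r_j=\sum_{i\in I}b_{ji}r_i$, and we write $B(A)$ for the matrix of the equations $\sum_{i\in I}b_{ji}u_i-u_j=0$. Since $B(A)A=0$, image partition regularity of $A$ implies kernel partition regularity of $B(A)$.

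\begin{question}[{\cite[Q7]{problem-survey}}]\label{q2}
Does kernel partition regularity of $B(A)$ imply image partition regularity of $A$?
\end{question}

If we colour $\Q\setminus\{0\}$ in place of $\N$, and allow $x$ to have rational entries, we obtain the notion of \emph{image partition regularity over $\Q$}. (See \cite{hs} and \cite{duality} for more on how these notions are related.)

\begin{question}[{\cite[Q9]{problem-survey}}]\label{q3}
For integer matrices, does image partition regularity over $\Q$ imply image partition regularity?
\end{question}

All three were settled in \cite{bl}.

\begin{theorem}[Barber and Leader \cite{bl}]\label{main}
Questions~\ref{q1}, \ref{q2} and \ref{q3} have negative answers, each witnessed by a $2$-colouring of $\N$. In Question~\ref{q1} the matrix may be chosen so that every variable is an entry of $Ax$.
\end{theorem}

The proof in \cite{bl}, which is the only earlier proof that we know, uses the expressions
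\[
 x_{n1}+\cdots+x_{nn}+c_ny, \qquad x_{nj}, \qquad y \qquad\qquad (1\leq j\leq n,\ n\in\N). \tag{$*$}\label{old}
\]
Most of its difficulty lies in the theorem of Barber, Hindman and Leader \cite[Theorem 15]{bhl} that \eqref{old} is image partition regular, which is proved there by combining Rado's theorem with a study of iterated sumsets of dense sets. The coefficient $c_n$ is then chosen by solving a congruence, and a colouring is built recursively, so that the $n$th sum excludes the value $y=n$ when the $x_{nj}$ are multiples of $2^n$.

Our purpose is to prove Theorem~\ref{main} without these steps. We keep from \cite{bl} the idea of playing one variable $y$ against others that are divisible by growing powers of $2$, and also the change of variables that leads from Question~\ref{q1} to the other two. The new point is that the coefficient of $y$ need not vary with $n$, which leaves us free to make all the row sums equal. The whole proof is in Section~\ref{sec:main}. Section~\ref{sec:extra} is a supplement, showing that the phenomenon does not depend on constant images or negative coefficients.

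\section{The counterexample}\label{sec:main}

Let $A_1$ be the matrix of the following system, in the variables $y,x_1,x_2,\ldots$\,.
\[ \renewcommand*{\arraystretch}{1.3}
 \setlength{\arraycolsep}{2em}
 \begin{array}{ccc}
  3x_1-2y & x_1 & y \\
  3x_2-2y & x_2 & \\
  3x_3-2y & x_3 & \\
  \vdots & \vdots &
 \end{array} \tag{1}\label{new}
\]
When every variable equals $1$, so does every expression. Hence $A_1$ is image partition regular.

For $m\in\N$, let $v(m)$ be the exponent of the largest power of $2$ dividing $m$. Colour $m$ red if $v(m)$ is even and blue if $v(m)$ is odd. This is the standard colouring that separates $m$ from $2m$.

\begin{proposition}\label{colouring}
In this colouring, the system \eqref{new} is not monochromatic for any integers $y,x_1,x_2,\ldots$ with $x_n\equiv0\pmod{2^n}$ for all $n$.
\end{proposition}

\begin{proof}
Suppose that it is, so that in particular all the expressions lie in $\N$. Put $k=v(y)$ and $n=k+2$. Then
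\[
 3x_n-2y\equiv-2y\equiv2^{k+1}\pmod{2^{k+2}}.
\]
Thus $v(3x_n-2y)=v(y)+1$, and so $3x_n-2y$ and $y$ have different colours.
\end{proof}

This answers Question~\ref{q1}, with modulus $2^n$ for $x_n$ and modulus $1$ for $y$. In the language of kernels, the system of equations $3x_n-2y=u_n$ $(n\in\N)$ is partition regular, but in our colouring it has no monochromatic solution with $2^n$ dividing $x_n$ for all $n$.

For the other two questions, substitute $x_n=2^nz_n$, and let $A_2$ be the integer matrix of the resulting system
\[
 3\cdot2^nz_n-2y, \qquad 2^nz_n, \qquad y \qquad\qquad (n\in\N). \tag{2}\label{scaled}
\]
By Proposition~\ref{colouring}, $A_2$ is not image partition regular. On the other hand, the rational values $y=1$ and $z_n=2^{-n}$ make every expression in \eqref{scaled} equal to $1$. So $A_2$ is image partition regular over $\Q$, which answers Question~\ref{q3}. Since $B(A_2)A_2=0$, the same all-ones vector lies in the kernel of $B(A_2)$. So $B(A_2)$ is kernel partition regular, which answers Question~\ref{q2} and completes the proof of Theorem~\ref{main}.

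\section{Non-negative counterexamples}\label{sec:extra}

The proof of Proposition~\ref{colouring} applies equally to the system
\[
 x_n+2y, \qquad x_n, \qquad y \qquad\qquad (n\in\N), \tag{3}\label{positive}
\]
since $2y\equiv-2y\pmod{2^{v(y)+2}}$. We shall see that \eqref{positive} is image partition regular, even if all its entries are required to be distinct. It therefore answers Question~\ref{q1}. The substitution $x_n=2^nz_n$ changes neither its rational images nor the dependences between its rows, so it answers the other two questions as well.

Call $C\subseteq\N$ \emph{dense} if $d(C)=\limsup_{N\to\infty}|C\cap[1,N]|/N$ is positive. If $k$ translates of $C$ have pairwise finite intersections, then counting in $[1,N]$ gives $kd(C)\leq1$. We also use Ramsey's theorem \cite{Ramsey}: if the pairs from an infinite set are finitely coloured, then some infinite subset has all its pairs the same colour. The following way of combining these facts is well known; see Bergelson \cite{Bergelson} and Di Nasso and Luperi Baglini \cite[Proposition 3.1]{dl}.

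\begin{lemma}\label{recurrence}
Every finite colouring of $\N$ has a dense colour class $C$ with the following property. For each finite $T\subseteq\Z$ there is a $y\in C$ such that $C\cap(C-ty)$ is infinite for all $t\in T$.
\end{lemma}

\begin{proof}
The union $D$ of the dense classes has a complement of density zero, so it contains arbitrarily long intervals. Let $w_1=1$ and, given $w_i$, let $w_{i+1}$ be the right endpoint of an interval $[a,a+w_i]\subseteq D$. Then $w_j-w_i\in D$ whenever $i<j$. By Ramsey's theorem there is an infinite set $W$ whose positive differences all lie in one dense class $C$.

Given $T$, colour each pair $w<w'$ from $W$ by the set of $t\in T$ for which $(C+tw)\cap(C+tw')$ is finite. Some infinite subset of $W$ has all its pairs the same colour, and this colour must be the empty set because $C$ is dense. Take $y=w'-w$ for any pair $w<w'$ from this subset.
\end{proof}

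For \eqref{positive}, take $T=\{2\}$ and choose $x_n\in C\cap(C-2y)$ with $x_1>y$ and $x_{n+1}>x_n+2y$. The expressions are then distinct elements of $C$, as promised.

The lemma also leads quickly to the original example \eqref{old}. As in \cite{bhl} we treat small and large $n$ separately, but the sumset lemmas of that paper are replaced by the familiar covering argument with a maximal family of disjoint translates, usually associated with Ruzsa.

\begin{theorem}[{\cite[Theorem 15]{bhl}}]
The system \eqref{old} is image partition regular for every integer sequence $(c_n)$.
\end{theorem}

\begin{proof}
Take $C$ from Lemma~\ref{recurrence}, and write $nC$ for the $n$-fold sumset $C+\cdots+C$. We need a $y\in C$ with $c_ny\in C-nC$ for all $n$.

Let $m\Z$ be the group generated by $C-C$, so that $C$ lies in a single coset of $m\Z$. The lemma with $T=\{1\}$ shows that $C$ meets $C-C$, and so $C\subseteq m\Z$. Since $C$ is dense, there is a finite set $F\subseteq m\Z$ that is maximal subject to the translates $C+f$ $(f\in F)$ being disjoint. By maximality, $C-C+F=m\Z$.

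Write each $f\in F$ as $p_f-q_f$, where $p_f,q_f\in k_fC$ for some $k_f\in\N$. Put $p=\sum_f p_f$ and $k=\sum_f k_f$. Then $p-f=q_f+\sum_{g\neq f}p_g\in kC$ for each $f\in F$, so
\[
 C-(k+1)C\supseteq C-C+F-p=m\Z.
\]
Hence $C-nC=m\Z$ for all $n>k$, and for these $n$ any $y\in C$ will do. Now take the $y\in C$ given by the lemma for $T=\{c_n+n-1:1\leq n\leq k\}$. For $n\leq k$ we have $c_ny\in C-C-(n-1)y\subseteq C-nC$, as required.
\end{proof}

With $c_n=2$ for all $n$, the proof of Proposition~\ref{colouring} shows that \eqref{old} is not monochromatic in our colouring if each $x_{nj}$ is a multiple of $2^n$.

[For completeness, here is the argument of \cite{bl} for the coefficients used there, which are positive and satisfy $nc_n\equiv2^{n-1}\pmod{2^n}$. Make $1$ and $2$ red, and give each $s\geq3$ the colour opposite to that of the smaller number $v(s)+1$. If $y=n$ and the $x_{nj}$ are positive multiples of $2^n$, then the $n$th sum $s$ has $s\geq3$ and $v(s)+1=y$, so its colour differs from that of $y$.]

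\begin{thebibliography}{99}

\bibitem{bl}
B.~Barber and I.~Leader.
\newblock Partition regularity with congruence conditions.
\newblock arXiv:1304.5173, 2013.

\bibitem{bhl}
B.~Barber, N.~Hindman, and I.~Leader.
\newblock Partition regularity in the rationals.
\newblock {\em J. Combin. Theory Ser. A}, 120:1590--1599, 2013.

\bibitem{Bergelson}
V.~Bergelson.
\newblock A density statement generalizing {S}chur's theorem.
\newblock {\em J. Combin. Theory Ser. A}, 43:338--343, 1986.

\bibitem{dl}
M.~Di Nasso and L.~Luperi Baglini.
\newblock A van der {W}aerden-free proof of {R}ado's theorem.
\newblock arXiv:2511.14660, 2025.

\bibitem{hl}
N.~Hindman and I.~Leader.
\newblock Image partition regularity of matrices.
\newblock {\em Combin. Probab. Comput.}, 2:437--463, 1993.

\bibitem{problem-survey}
N.~Hindman, I.~Leader, and D.~Strauss.
\newblock Open problems in partition regularity.
\newblock {\em Combin. Probab. Comput.}, 12:571--583, 2003.

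\bibitem{duality}
N.~Hindman, I.~Leader, and D.~Strauss.
\newblock Duality for image and kernel partition regularity of infinite matrices.
\newblock arXiv:1609.03225, 2016.

\bibitem{hs}
N.~Hindman and D.~Strauss.
\newblock Image partition regularity over the integers, rationals and reals.
\newblock {\em New York J. Math.}, 11:519--538, 2005.

\bibitem{Rado}
R.~Rado.
\newblock Studien zur {K}ombinatorik.
\newblock {\em Math. Z.}, 36:424--470, 1933.

\bibitem{Ramsey}
F.P. Ramsey.
\newblock On a problem of formal logic.
\newblock {\em Proc. London Math. Soc. (2)}, 30:264--286, 1930.

\end{thebibliography}
\end{document}
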